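\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{String webs and quiver bundles on elliptic curves}
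\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the refined BPS invariants of the product of an elliptic
curve and an ADE surface, defined by dimensional reduction to quiver
bundles, for all charges and all general stability parameters. The
answer is a finite positive sum over tropical trees. In type $A$, the
trees draw the string webs which are expected to describe the dyons of
$\mathcal{N}=4$ Yang-Mills theory. As a consequence, we obtain a
tropical formula for the number of points of moduli spaces of stable
chains on an elliptic curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Quiver bundles}
Let $E$ be an elliptic curve over $\FF_q$, and let $Q$ be a Dynkin
quiver of type $A$, $D$, or $E$ with vertices $1,\ldots,n$. Let
$\Phi\subset\Lambda=\ZZ^n$ be the root system, with simple roots
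$\alpha_i$, Weyl group $W$, and inner product normalized by
$(\alpha,\alpha)=2$.

A {\em $Q$-bundle} $V$ consists of vector bundles $V_i$ on $E$ and a map
$V_i\to V_j$ for each arrow $i\to j$. The ranks and degrees form the
{\em charge}
$$[V]=(r,d)\in\Gamma=\Lambda\oplus\Lambda\, .$$
The Euler form of $Q$-bundles is
$$\chi(\gamma,\gamma')=\sum_i(r_id'_i-d_ir'_i)-\sum_{i\to j}(r_id'_j-d_ir'_j)\, ,$$
with antisymmetrization
$$\la\gamma,\gamma'\ra=\chi(\gamma,\gamma')-\chi(\gamma',\gamma)=(r,d')-(d,r')\, .$$
Generating series will be written in the quantum torus over $\RR$,
$$X^\gamma X^{\gamma'}=q^{\la\gamma,\gamma'\ra/2}X^{\gamma+\gamma'}\, .$$
For $N>0$, let
\begin{equation}\label{AN}
\sA_N=\sum_V\frac{q^{\chi(V,V)/2}}{|\Aut V|}\,X^{[V]}\, ,
\end{equation}
where the sum is over the isomorphism classes of $Q$-bundles for which
the Harder-Narasimhan slopes of all the $V_i$ lie in $[-N,N]$.

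\subsection{BPS invariants}\label{bps}
A {\em stability parameter} is a point $z=(x,y)\in\Gamma_\RR$. For
$v\in\Lambda$, we write
$$v(z)=\big((v,x),(v,y)\big)\in\RR^2\, .$$
The parameter is {\em regular} if $\alpha(z)\neq0$ for all
$\alpha\in\Phi$, and {\em dominant} if $(\alpha_i,x)>0$ for all $i$.

A series with constant term $1$ is {\em positive}, {\em neutral}, or
{\em negative} for $z$ if all the nonzero charges $\gamma$ which occur
satisfy $\la z,\gamma\ra>0$, $=0$, or $<0$ respectively. For dominant
$z$, there is a unique factorization
\begin{equation}\label{fact}
\sA_N=\sA_+\cdot\Theta(z)\cdot\sA_-
\end{equation}
into positive, neutral, and negative series. We will see that
$\Theta(z)$ does not depend upon $N\gg0$. The rational refined
{\em BPS invariants} are defined by
$$\log\Theta(z)=\frac{1}{q^{1/2}-q^{-1/2}}\sum_{\la z,\gamma\ra=0}\Omega_\gamma(z)\,X^\gamma\, .$$

The Calabi-Yau completion of the category of $Q$-bundles describes
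sheaves on the product of $E$ with the resolved ADE singularity.
Equation \eqref{fact} is the form taken, up to signs, by the
wall-crossing formula for the refined Donaldson-Thomas invariants of the
product after dimensional reduction \cite{BBS,Kin}, see also \cite{Moz}.
We use \eqref{fact} as the definition. No comparison with vanishing
cycles is proven or needed here. A direct geometric interpretation, for
chains, is given in Theorem \ref{chains}.

\subsection{Webs}
For $w=(a,b)\in\ZZ^2$ and $v\in\Lambda$, let $wv=(av,bv)\in\Gamma$. Then,
\begin{equation}\label{dets}
\la wv,w'v'\ra=(v,v')\det(w,w')\, ,\qquad \la z,wv\ra=\det(v(z),w)\, .
\end{equation}
A {\em root charge} is a charge $w\alpha$ with $w\neq0$ and
$\alpha\in\Phi$. If $w$ has divisibility $k$, the {\em weight} of
$w\alpha$ is
$$\omega_k=\frac{|E(\FF_{q^k})|}{k\,q^{k/2}\,[k]}\, ,\qquad
[k]=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}}\, .$$

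We also require the refined multiplicities of the tropical vertex
\cite{FS,GPS}. Let $\gamma_1,\ldots,\gamma_k$ be nonzero charges in a
strictly convex cone of a plane. Choose general lines in the plane with
directions $\gamma_j$, and let a path of charge $\gamma_j$ come in from
infinity along each. Two paths of charges $\delta,\delta'$ which cross
may merge into a path of charge and direction $\delta+\delta'$, with
multiplicity $\big[\,|\la\delta,\delta'\ra|\,\big]$. Let
$$\sN(\gamma_1,\ldots,\gamma_k)\in\ZZ_{\geq0}[q^{\pm1/2}]$$
be the sum, over all ways of merging the $k$ paths into one, of the
product of the multiplicities. The sum is independent of the lines.

\begin{definition}\label{web}
A {\em web} of charge $\gamma$ at $z$ is a finite rooted tree mapped to
$\Gamma_\RR$, with a nonzero charge $\gamma_e$ on each edge, which
satisfies the following conditions.
\begin{enumerate}
\item[(i)] The root is mapped to $z$ and has a single edge, of charge $\gamma$.
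\item[(ii)] Each edge $e$, oriented away from the root, is mapped to a
segment $[z_e,z_e-t_e\gamma_e]$ with $t_e>0$ and $\la z_e,\gamma_e\ra=0$.
\item[(iii)] At each inner vertex, the charge of the incoming edge is the
sum of the charges $\gamma_1,\ldots,\gamma_k$ of $k\geq2$ outgoing edges,
and $\sN(\gamma_1,\ldots,\gamma_k)$ is defined and nonzero.
\item[(iv)] Each leaf edge has a root charge $w\alpha$ and ends at a point
where $\alpha$ vanishes. All other points of the tree are mapped to
regular parameters.
\end{enumerate}
The {\em multiplicity} $m(T)$ of a web $T$ is the product of the numbers
$\sN$ at the inner vertices and the weights of the leaf edges.
\end{definition}

In type $A_n$, a parameter is a configuration of points
$z_0,\ldots,z_n\in\RR^2$ up to translation, and a charge is a collection
of $n+1$ integral vectors with sum $0$. As we move along a web, the
$n+1$ points trace a balanced graph in the plane with ends at the $z_a$.
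Such a graph is a {\em string web} stretched between D3-branes.

Bergman \cite{Ber} and Bergman-Kol \cite{BK} proposed that the
quarter-BPS dyons of $\mathcal N=4$ Yang-Mills theory, those with $r$ and
$d$ linearly independent, are string webs. In the language of attractor
flows \cite{Den,KS}, the prediction is that the root charges are the only
initial data. Our main result is a refined form of the prediction for
every simply laced root system. A point of a rational vector space is
{\em very general} if it lies on no proper subvariety defined over $\QQ$.

\begin{theorem}\label{main}
Let $\gamma\neq0$, and let $z$ be a dominant very general point of the
hyperplane $\gamma^\perp$. There are only finitely many webs of charge
$\gamma$ at $z$, and
$$\Omega_\gamma(z)=\sum_T\frac{m(T)}{|\Aut T|}\, .$$
\end{theorem}

The webs do not depend upon $E$ or $q$. Since all terms are positive,
$\Omega_\gamma(z)\neq0$ if and only if a web exists.

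\begin{corollary}\label{support}
Let $\gamma=(r,d)$ and $z=(x,y)$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If $r$ and $d$ are independent and $\Omega_\gamma(z)\neq0$, the
symmetric matrix
$$M(z,\gamma)=\begin{pmatrix}(x,r)&(x,d)\\(y,r)&(y,d)\end{pmatrix}$$
is positive definite.
\item[(ii)] If $r$ and $d$ are dependent, then $\Omega_\gamma(z)=0$ unless
$\gamma=w\alpha$ is a root charge with $\alpha(z)\in\RR_{>0}\,w$. In the
latter case, $\Omega_\gamma(z)$ is the weight of $\gamma$.
\end{enumerate}
\end{corollary}

\subsection{Dualities}
A web which starts at a dominant parameter will in general leave the
dominant region. To follow the web, we must compare the invariants in
different Weyl chambers. The group $W\times\mathrm{SL}_2(\ZZ)$ acts on
$\Gamma=\Lambda\otimes\ZZ^2$ and preserves $\la\,,\ra$. A regular
parameter is {\em transverse} if $\alpha(z)$ and $\beta(z)$ are linearly
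independent for all roots $\alpha\neq\pm\beta$.

\begin{theorem}\label{dual}
Let $g\in W\times\mathrm{SL}_2(\ZZ)$, and let $z$ be transverse. If $z$
and $gz$ are both dominant, then
$$\Omega_{g\gamma}(gz)=\Omega_\gamma(z)\, .$$
\end{theorem}

\subsection{Chains}
For the quiver $1\to2\to\cdots\to n$, a $Q$-bundle is a {\em chain}. Let
$y_1\leq\cdots\leq y_n$ be real numbers, and define $z$ by
$\alpha_i(z)=(1,y_i)$. Then,
$$\la z,[V]\ra=\sum_i(\deg V_i-y_i\rk V_i)\, .$$
A chain with $\la z,[V]\ra=0$ is {\em semistable} if $\la z,[V']\ra\leq0$
for all subchains $V'\subset V$. When the $y_i$ form an arithmetic
progression, semistable chains are the torus fixed points of moduli
spaces of twisted Higgs bundles.

\begin{theorem}\label{chains}
For $y_1\leq\cdots\leq y_n$, we have
$$\Theta(z)=\sum_{V\ \mathrm{semistable}}\frac{q^{\chi(V,V)/2}}{|\Aut V|}\,X^{[V]}\, .$$
Suppose $\gamma\neq 0$, $\la z,\gamma\ra=0$, and all semistable chains of
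charge $\gamma$ over $\overline\FF_q$ are stable. Then, the moduli space
$M_\gamma$ of stable chains satisfies
$$|M_\gamma(\FF_q)|=q^{(1-\chi(\gamma,\gamma))/2}\sum_T\frac{m(T)}{|\Aut T|}\, ,$$
where the sum is over the webs of charge $\gamma$ at a very general point
of $\gamma^\perp$ close to $z$.
\end{theorem}

\subsection{Path of the proof}
Indices of special families of webs were calculated in the physics
literature \cite{DNN,Sen1,SY}. The closest earlier work is \cite{Sen2},
where Sen obtains the spectrum for $\mathrm{SU}(n+1)$ by physical
arguments, using wall-crossing from a collinear configuration of branes.
Our first step is the counterpart of his: the collinear parameters
$y\in\RR x$ correspond to ordinary slope stability, for which $\sA_N$ is
an explicit product. The count follows Harder-Narasimhan \cite{HN}, with
the slopes truncated as in \cite{MS}. Recursions for the classes of
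moduli spaces of chains on arbitrary curves can be found in \cite{GHS}.

We then follow the attractor flow $z-t\gamma$, as in the theory of
scattering diagrams \cite{Bri,KS} and in the treatment of sheaves on
$\mathbb P^2$ in \cite{Bou,BDLP}. The main issue is the passage between
Weyl chambers. For quivers with potential, the corresponding step is
mutation invariance \cite{GHKK,Mou}, where a single wall is crossed.
Here, a simple root carries a wall for every rational slope. We show that
the product of all of these walls commutes with the contributions of the
other roots. The reason is that the mass of the vector bundles of a given
rank is independent of the degree.

\subsection{Plan of the paper}
The product formula is proven in Section \ref{product}, and Theorem
\ref{dual} in Section \ref{refl}. After a local study of the flow in
Section \ref{flowI}, we prove Theorem \ref{main} and Corollary
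\ref{support} in Section \ref{flowII}. Chains are treated in Section
\ref{chainsec}. Examples for $A_2$ are presented in Section \ref{exsec}.

\section{The generating series: product form}\label{product}

\subsection{Overview}
We write $\sA_N$ as an ordered product over rays in $\RR^2$. The product
makes sense for every positive system and every sector, and so defines
$\Theta(z)$ in many different charts.

\subsection{Charts}
Let $\Delta\subset\Gamma$ be a submonoid of a closed strictly convex cone.
Every element of $\Delta$ has finitely many summands in $\Delta$, so the
series supported on $\Delta$ form an algebra. For $z\in\Gamma_\RR$, a
series $G$ with constant term $1$ factors uniquely as
$$G=G_+G_0G_-$$
with $G_+$, $G_0$, $G_-$ positive, neutral, and negative for $z$. Indeed,
the coefficient of $X^\gamma$ occurs in exactly one factor and is
determined by the coefficients at the proper summands of $\gamma$. We
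call $G_0$ the {\em middle factor}. If $G$ is supported on a submonoid of
$\Delta$, so are the three factors. The middle factor is unchanged when
$G$ is multiplied by a positive series on the left or by a negative
series on the right.

For a ray $\rho\subset\RR^2$ spanned by a primitive vector $w\in\ZZ^2$ and
a root $\alpha$, let
$$\sP_\rho(\alpha)=\exp\left(\sum_{k\geq1}\frac{|E(\FF_{q^k})|}{k(q^k-1)}\,X^{kw\alpha}\right)
=\exp\left(\sum_{k\geq 1}\frac{\omega_k\,X^{kw\alpha}}{q^{1/2}-q^{-1/2}}\right).$$
For irrational rays, let $\sP_\rho(\alpha)=1$. We have
$\sP_{-\rho}(-\alpha)=\sP_\rho(\alpha)$. By \eqref{dets}, the series
attached to the same ray commute.

A {\em chart} consists of a positive system $\Phi^+\subset\Phi$ and a
closed sector $\Sigma\subset\RR^2$ of angle less than $\pi$. The
{\em monoid} of the chart is generated by the charges $w\beta$ with
$w\in\Sigma\cap\ZZ^2$ and $\beta\in\Phi^+$. Let
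$$\sA(\Phi^+,\Sigma)=\prod_{\rho\subset\Sigma}\ \prod_{\beta\in\Phi^+}\sP_\rho(\beta)\, .$$
{\em All products over rays are ordered clockwise from left to right.}

The chart {\em contains} a regular parameter $z$ if $\beta(z)\in\Sigma$
for all $\beta\in\Phi^+$. Every linear form $\ell$ on $\RR^2$ which
vanishes on none of the vectors $\beta(z)$ yields such a chart, with
$$\Phi^+=\{\,\beta\mid\ell(\beta(z))>0\,\}\, ,\qquad
\Sigma\setminus\{0\}\subset\{\ell>0\}\, .$$
After slightly enlarging $\Sigma$, the chart contains a neighborhood of $z$.

For a chart containing $z$, the middle factor of $\sA(\Phi^+,\Sigma)$ does
not depend upon $\Sigma$. To see the independence, compare $\Sigma$ with
the smallest sector containing the vectors $\beta(z)$ for
$\beta\in\Phi^+$. By \eqref{dets}, the additional factors on the left are
positive, and those on the right are negative.

\subsection{Slope filtrations}
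The Ext groups of $Q$-bundles fit into a long exact sequence \cite{GK},
which ends with
\begin{equation}\label{les}
\bigoplus_i\Ext^1(V''_i,V'_i)\longrightarrow
\bigoplus_{i\to j}\Ext^1(V''_i,V'_j)\longrightarrow\Ext^2(V'',V')\longrightarrow0\, .
\end{equation}
If $\Ext^2(V'',V')=0$, the groupoid of extensions
$0\to V'\to V\to V''\to0$ has mass $q^{-\chi(V'',V')}$. Since
\begin{equation}\label{hall}
q^{\chi(V,V)/2-\chi(V'',V')}X^{[V]}
=q^{\chi(V',V')/2}X^{[V']}\cdot q^{\chi(V'',V'')/2}X^{[V'']}\, ,
\end{equation}
counting such extensions amounts to multiplying generating series.

\begin{proposition}\label{prodform}
Let $\Phi^+$ be the standard positive system, and let $\Sigma$ be the
sector in the right half plane spanned by a compact interval $J$ of
slopes. The series \eqref{AN} for the $Q$-bundles with Harder-Narasimhan
slopes in $J$ equals $\sA(\Phi^+,\Sigma)$.
\end{proposition}

\begin{proof}
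The maps of a $Q$-bundle respect the Harder-Narasimhan filtrations of the
$V_i$. On an elliptic curve, $\Ext^1(F'',F')=0$ if all the slopes of
$F''$ are smaller than those of $F'$. By \eqref{les} and \eqref{hall}, the
series is the product, over decreasing $\mu\in J$, of the series of
$Q$-bundles with all $V_i$ semistable of slope $\mu$. The latter bundles
satisfy $\chi(V,V)=0$.

Let $w$ be the primitive vector of slope $\mu$. The category of semistable
bundles of slope $\mu$ is equivalent to the category of torsion sheaves,
with length $k$ corresponding to rank and degree $kw$, see \cite{At,BS}.
A representation of $Q$ in torsion sheaves supported at a point with
residue field $\FF_s$ is a representation $M$ of $Q$ over $\FF_s$
together with a nilpotent endomorphism. By Gabriel's theorem,
$$M=\bigoplus_{\beta\in\Phi^+}M_\beta^{\oplus m_\beta}\, ,\qquad\End(M_\beta)=\FF_s\, .$$
Nilpotence and invertibility are both detected modulo the radical of
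$\End(M)$. The point therefore contributes the product over $\beta$ of
$$\sum_{m\geq0}\frac{s^{m^2-m}}{|\mathrm{GL}_m(\FF_s)|}\,T^m
=\exp\left(\sum_{j\geq1}\frac{T^j}{j(s^j-1)}\right),\qquad T=X^{ew\beta}\, ,\quad s=q^e\, .$$
The product over the closed points of $E$ is $\prod_\beta\sP_\rho(\beta)$,
where $\rho=\RR_{>0}\,w$.
\end{proof}

For dominant $z$, the chart given by $J=[-N,N]$ contains $z$ when $N$ is
large. Hence, the series $\Theta(z)$ of Section \ref{bps} is independent
of $N\gg0$.

\section{Theorem \ref{dual}: reflections}\label{refl}

\subsection{Overview}
We prove that the middle factor at a transverse parameter is the same in
all charts. The basic case concerns a single ray and a single orbit of a
reflection.

\subsection{Basic case}
Let $\alpha$ be a root, let $w\in\ZZ^2$ be primitive, and let $u\in\RR^2$
satisfy $\det(u,w)>0$. Moving clockwise from $w$, we meet first $u$ and
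then $-w$. Let
\begin{enumerate}
\item[$\bullet$] $\sL$ be the product of the $\sP_\sigma(\alpha)$ over the rays
$\sigma$ strictly between $w$ and $u$,
\item[$\bullet$] $\sR$ be the product of the $\sP_\sigma(\alpha)$ over the rays
from $u$ (included) to $-w$ (excluded).
\end{enumerate}

\begin{proposition}\label{basic}
Let $\beta$ be a root with $(\alpha,\beta)=-1$, let $k\geq1$, and let
$$Y=X^{kw\beta}+X^{kw(\alpha+\beta)}\, .$$
Then, $\sL^{-1}Y\sL=\sR Y\sR^{-1}$. Every charge which occurs is of the form
$kw\beta+\eta\alpha$ with
\begin{equation}\label{strip}
0\leq\det(u,\eta)\leq k\det(u,w)\, .
\end{equation}
\end{proposition}

\begin{proof}
The statement is invariant under $\mathrm{SL}_2(\ZZ)$, so we assume
$w=(0,1)$. Let $\mu$ be the slope of $u$. By the proof of Proposition
\ref{prodform} for $A_1$, the series $\sL$ and $\sR$ count the vector
bundles with all slopes $>\mu$ and $\leq\mu$ respectively, and the product
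$\sL\sR$ counts all vector bundles. By Siegel's formula \cite{DR,HN}, the
mass
$$b_r=\sum_{\rk F=r,\ \deg F=d}\frac1{|\Aut F|}$$
is finite and independent of $d$. Hence,
$$\sL\sR=1+\sum_{r\geq1}b_r\,D_r\, ,\qquad D_r=\sum_{d\in\ZZ}X^{(r,d)\alpha}\, .$$
Since $(\alpha,\beta)=-1$ and $(\alpha,\alpha+\beta)=1$, a shift of $d$ by $k$ yields
$$D_rY=\big(q^{rk/2}+q^{-rk/2}\big)\sum_{d\in\ZZ}X^{(r,d)\alpha+kw\beta}=YD_r\, .$$
We conclude
\begin{equation}\label{comm}
Y(\sL\sR)=(\sL\sR)Y\, .
\end{equation}

The coefficients of $\sL\sR$ are infinite sums, so we must justify
multiplying \eqref{comm} by $\sL^{-1}$ on the left and $\sR^{-1}$ on the
right. Expand
\begin{equation}\label{long}
\sL^{-1}\,Y\,\sL\,\sR\,\sR^{-1}\qquad\text{and}\qquad \sL^{-1}\,\sL\,\sR\,Y\,\sR^{-1}
\end{equation}
completely, using geometric series for the inverses, and fix the total
charge. Apart from a monomial of $Y$, a term is a product
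$$X^{(r_1,d_1)\alpha}\cdots X^{(r_m,d_m)\alpha}\, ,\qquad r_j\geq1\, ,$$
in which the first $a$ factors come from $\sL$ and the others from $\sR$.
There are finitely many choices for $m$, $a$, and the $r_j$. Once these
are fixed, the coefficients of the factors are bounded by the $b_{r_j}$,
and the power of $q$ contributed by $Y$ is bounded. Let $e_j=d_j-\mu r_j$.
Then, $e_j\geq0$ for $j\leq a$, $e_j\leq0$ for $j>a$, and $\sum e_j$ is
bounded. The product of the monomials contributes $q$ to the power
$$\sum_{i<j}(r_ie_j-r_je_i)=\sum_js_je_j\, ,\qquad s_j=\sum_{i<j}r_i-\sum_{i>j}r_i\, .$$
As $s_{j+1}-s_j\geq2$, there is an $s$ with $s_j\leq s-1$ for $j\leq a$
and $s_j\geq s+1$ for $j>a$. The exponent is then at most
$s\sum e_j-\sum|e_j|$. Therefore, all coefficients of \eqref{long}
converge absolutely, and the products may be bracketed in any way. By
\eqref{comm}, the two products are equal. The first is $\sL^{-1}Y\sL$, and
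the second is $\sR Y\sR^{-1}$.

The lower bound in \eqref{strip} holds for all charges of $\sL^{-1}Y\sL$,
and the upper bound holds for all charges of $\sR Y\sR^{-1}$.
\end{proof}

\subsection{Change of chart}

\begin{proposition}\label{indep}
If $z$ is transverse, the middle factor of $\sA(\Phi^+,\Sigma)$ is the same
for all charts which contain $z$.
\end{proposition}

\begin{proof}
The positive systems of the charts containing $z$ are cut out by half
planes. When the half plane is rotated counterclockwise, one root changes
sign at a time. So we need only compare $\Phi^+$ with
$$s_\alpha\Phi^+=(\Phi^+\setminus\{\alpha\})\cup\{-\alpha\}\, ,$$
where $u=\alpha(z)$ is the last, in clockwise order, of the vectors
$\beta(z)$ with $\beta\in\Phi^+$. The root $\alpha$ is simple, since $u$ is
not a sum of two of the other vectors. We denote the ray of $u$ also by
$u$. For $A_1$, both middle factors are $\sP_u(\alpha)$.

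Otherwise, let $\Sigma_0$ be the smallest sector containing the vectors
$\beta(z)$ for $\beta\in\Phi^+\setminus\{\alpha\}$. It lies in the open half
plane $\det(u,\cdot)>0$. Let $\Sigma$ be spanned by $\Sigma_0$ and $u$, and
let $\Sigma'$ be spanned by $\Sigma_0$ and $-u$. Define
$$\sB_\rho=\prod_{\beta\in\Phi^+\setminus\{\alpha\}}\sP_\rho(\beta)\, .$$
The set $\Phi^+\setminus\{\alpha\}$ is a disjoint union of roots orthogonal to
$\alpha$ and pairs $\{\beta,\alpha+\beta\}$ with $(\alpha,\beta)=-1$. Let
$\rho=\RR_{>0}\,w$ be a rational ray in the open half plane, and let
$\sL_\rho,\sR_\rho$ be the series of Proposition \ref{basic}. After
exponentiating, we obtain
$$\widehat\sB_\rho:=\sL_\rho^{-1}\sB_\rho\sL_\rho=\sR_\rho\sB_\rho\sR_\rho^{-1}\, .$$
By \eqref{strip}, the value
$$\la z,kw\beta+\eta\alpha\ra=k\det(\beta(z),w)+\det(u,\eta)$$
lies between $\la z,kw\beta\ra$ and $\la z,kw(\alpha+\beta)\ra$. Hence,
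$\widehat\sB_\rho$ is positive if $\rho$ precedes $\Sigma_0$ and negative if
$\rho$ follows $\Sigma_0$. The product
$$G=\prod_{\rho\subset\Sigma_0}\widehat\sB_\rho$$
is supported on the monoids of both $(\Phi^+,\Sigma)$ and
$(s_\alpha\Phi^+,\Sigma')$, so has the same middle factor $G_0$ in both.

In the first chart, we move the factors $\sP_\rho(\alpha)$ with $\rho\neq u$ to the left:
$$\sA(\Phi^+,\Sigma)=\prod_{\rho\subset\Sigma,\ \rho\neq u}\sP_\rho(\alpha)\ \cdot
\prod_{\rho\subset\Sigma,\ \rho\neq u}\widehat\sB_\rho\ \cdot\ \sP_u(\alpha)\cdot\sB_u\, .$$
The first product is positive, the second is $G$ times a negative series,
and $\sB_u$ is negative. Conjugation by the neutral series $\sP_u(\alpha)$
preserves negativity. The middle factor is therefore $G_0\,\sP_u(\alpha)$.

In the second chart, we move the factors
$\sP_\rho(-\alpha)=\sP_{-\rho}(\alpha)$ to the right:
$$\sA(s_\alpha\Phi^+,\Sigma')=\sB_{-u}\ \cdot
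\prod_{\rho\subset\Sigma',\ \rho\neq-u}\widehat\sB_\rho\ \cdot\ \sP_u(\alpha)\ \cdot
\prod_{\rho\subset\Sigma',\ \rho\neq-u}\sP_\rho(-\alpha)\, .$$
Here, $\sB_{-u}$ is positive, the first product is a positive series times
$G$, and the last product is negative. The middle factor is again
$G_0\,\sP_u(\alpha)$.
\end{proof}

\subsection{Proof of Theorem \ref{dual}}
By Proposition \ref{indep}, we can define $\Theta(z)$ and
$\Omega_\gamma(z)$ for {\em every} transverse $z$ by using any chart. By
Proposition \ref{prodform}, the definition agrees with Section \ref{bps}
when $z$ is dominant. The group $W\times\mathrm{SL}_2(\ZZ)$ permutes the
charts and the series $\sA(\Phi^+,\Sigma)$, so $\Theta(gz)=g\,\Theta(z)$. \qed

\section{Flows I: local analysis}\label{flowI}

\subsection{Overview}
We study $\Omega_\gamma$ along the line $z_t=z-t\gamma$. On a general line,
all jumps are governed by lattices of rank 2.

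\subsection{General lines}
A pair $(z,\gamma)$ is {\em general} if $\gamma\neq0$, the parameter
$z\in\gamma^\perp$ is regular, and the image of $z$ in $\gamma^\perp/\RR\gamma$
is very general. Let
$$\Gamma_t=\{\,\delta\in\Gamma\mid\la z_t,\delta\ra=0\,\}\, .$$

\begin{lemma}\label{generic}
Let $(z,\gamma)$ be general.
\begin{enumerate}
\item[(i)] The lattice $\Gamma_t$ has rank 1 or 2. In rank 2, the form
$\la\,,\ra$ is nondegenerate on $\Gamma_t$.
\item[(ii)] If $z_t$ is regular, then $(z_t,\delta)$ is general for all
nonzero $\delta\in\Gamma_t$.
\item[(iii)] If $\alpha(z_t)=0$ for a root $\alpha$, then $\gamma\in\ZZ^2\alpha$.
\item[(iv)] The parameter $z_t$ is transverse for all but finitely many $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A charge $\delta\notin\QQ\gamma$ with $\la\gamma,\delta\ra=0$ defines a
nonzero rational linear form on $\gamma^\perp/\RR\gamma$, so
$\delta\notin\Gamma_t$. Part (i) follows. Part (ii) is clear in rank 1. In
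rank 2, the projections from $\Gamma_t^\perp$ to $\gamma^\perp/\RR\gamma$
and to $\delta^\perp/\RR\delta$ are both rational isomorphisms. If
$\alpha(z_t)=0$, then $\ZZ^2\alpha\subset\Gamma_t$, and (iii) follows from
(i). For $\alpha\neq\pm\beta$, the quadratic form
$\det(\alpha(\cdot),\beta(\cdot))$ has rank 4 and so does not vanish on the
hyperplane $\gamma^\perp$. Since the form is rational, it does not vanish on
the line $z_t$, which proves (iv).
\end{proof}

\subsection{Jumps}

\begin{lemma}\label{local}
Fix a chart which contains a neighborhood of $z$, a charge $\gamma$, and let
$G$ be the middle factor of $\sA(\Phi^+,\Sigma)$ for $z$. For $z'$ close to
$z$, the middle factors of $\sA(\Phi^+,\Sigma)$ and of $G$ for $z'$ have the
same coefficients at $\gamma$ and at all summands of $\gamma$.
\end{lemma}

\begin{proof}
There are finitely many summands $\delta$ of $\gamma$ in the monoid. For
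$z'$ close to $z$, the nonzero values $\la z,\delta\ra$ keep their signs. So,
modulo the ideal spanned by the charges which are not summands of
$\gamma$, the outer factors for $z$ remain positive and negative for $z'$.
\end{proof}

For a general pair $(z,\gamma)$, the numbers
$$\Omega^\pm_\gamma(z)=\Omega_\gamma(z\pm\epsilon\gamma)\, ,\qquad0<\epsilon\ll1\, ,$$
are well-defined by Lemmas \ref{generic} and \ref{local}.

\begin{proposition}\label{jump}
Let $(z,\gamma)$ be general. Then,
\begin{equation}\label{jumpeq}
\Omega^+_\gamma(z)-\Omega^-_\gamma(z)=\sum_{k\geq2}\frac1{k!}
\sum_{\gamma_1+\cdots+\gamma_k=\gamma}\sN(\gamma_1,\ldots,\gamma_k)\prod_{j=1}^k\Omega^-_{\gamma_j}(z)\, .
\end{equation}
The sum is over nonzero $\gamma_j\in\Gamma_0$ with
$\Omega^-_{\gamma_j}(z)\neq0$. Such charges lie in the monoid of every
chart which contains a neighborhood of $z$.
\end{proposition}

\begin{proof}
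The last claim holds since the invariants can be calculated in any such
chart. Let $G$ be as in Lemma \ref{local}. If $\Gamma_0$ has rank 1, both
sides of \eqref{jumpeq} vanish.

If $\Gamma_0$ has rank 2, then $G$ factors uniquely as a product of series
supported on rays of $\Gamma_0$, with the ray of $\delta$ placed to the left
of the ray of $\delta'$ when $\la\delta,\delta'\ra>0$. The factor on the ray
of $\delta$ is the middle factor for $z-\epsilon\delta$. So the logarithms
of the factors are given by the $\Omega^-_\delta(z)$. Similarly, the
factorization in the opposite order is given by the $\Omega^+_\delta(z)$.

Equation \eqref{jumpeq} is the tropical formula of \cite{FS,GPS} for
reversing the order. We recall the argument. By polarization, we may
replace the factors by $1+\varepsilon_jX^{\gamma_j}$ with
$\varepsilon_j^2=0$, placed on lines through the origin. Moving the lines to
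general position does not change the ordered product of the outgoing
factors. For $a^2=b^2=0$ and $c=\la\delta,\delta'\ra>0$, we have
$$(1+aX^\delta)(1+bX^{\delta'})=(1+bX^{\delta'})
\Big(1+(q^{c/2}-q^{-c/2})\,ab\,X^{\delta+\delta'}\Big)(1+aX^\delta)\, .$$
Hence, every crossing produces a single new path, and the coefficient of
$\varepsilon_1\cdots\varepsilon_kX^\gamma$ in the logarithm of the outgoing factor is
$(q^{1/2}-q^{-1/2})^{k-1}\,\sN(\gamma_1,\ldots,\gamma_k)$.
\end{proof}

A tuple $(\gamma_1,\ldots,\gamma_k)$ which contributes a nonzero term to the
right side of \eqref{jumpeq} will be called a {\em decay} of $\gamma$ at $z$.

\section{Flows II: proof of Theorem \ref{main}}\label{flowII}

\subsection{Overview}
We will prove, for all general pairs $(z,\gamma)$, that there are finitely
many webs of charge $\gamma$ at $z$, and
\begin{equation}\label{goal}
\Omega^-_\gamma(z)=\sum_T\frac{m(T)}{|\Aut T|}\, .
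\end{equation}
If $z$ is very general in $\gamma^\perp$, then $\Gamma_0$ has rank 1, and
$\Omega_\gamma(z)=\Omega_\gamma^-(z)$ by Lemma \ref{local}. So \eqref{goal}
implies Theorem \ref{main}.

We write $\gamma=(r,d)$ and $z_t=(x_t,y_t)$. If $x_t$ is orthogonal to no
root, we can use a chart with $\Sigma$ in the right half plane and
$\Phi^+=\{\beta\mid(x_t,\beta)>0\}$. The rank vector of a nonzero element of
the monoid is then a nonempty sum of elements of $\Phi^+$. By Lemma
\ref{generic}(i),
\begin{equation}\label{vert}
(x_t,\alpha)=(r,\alpha)=0\quad\Longrightarrow\quad\gamma\in\ZZ\cdot(0,\alpha)\, .
\end{equation}

\subsection{The end of the flow}
There are three cases. In each, we find an interval $(0,t_\infty)$ on which
$z_t$ is regular, and determine $\Omega_\gamma(z_t)$ near $t_\infty$.

\vspace{6pt}
\noindent$\bullet$ Suppose $\gamma$ is not a root charge. The whole line is
regular by Lemma \ref{generic}(iii), and we set $t_\infty=\infty$. For large
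$t$, the vector $x_t=x-tr$ is orthogonal to no root by \eqref{vert}, and
$(x_t,r)\leq0$. Hence, $\gamma$ is not in the monoid of the above chart. There
are no decays at $z_t$, and $\Omega_\gamma(z_t)=0$.

\vspace{6pt}
\noindent$\bullet$ Suppose $\gamma=w\alpha$ and $\alpha(z)=\lambda w$ with
$\lambda<0$. Since $\alpha(z_t)=(\lambda-2t)w$, we may again set
$t_\infty=\infty$. For $t\geq 0$, choose the chart at $z_t$ defined by a
general linear form $\ell$ with $\ell(w)>0$. The root $\alpha$ is negative,
so $\gamma$ is not in the monoid. There are no decays, and
$\Omega_\gamma(z_t)=0$.

\vspace{6pt}
\noindent$\bullet$ Suppose $\gamma=w\alpha$ and $\alpha(z)=\lambda w$ with
$\lambda>0$. Let $t_\infty=\lambda/2$. By Lemma \ref{generic}(iii), only
$\pm\alpha$ vanish at $z_{t_\infty}$. Choose $\ell$ with $\ell(w)>0$ and
$\ell(\beta(z_{t_\infty}))\neq0$ for $\beta\neq\pm\alpha$. For $t$ slightly
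less than $t_\infty$, the root $\alpha$ has the least value of $\ell$ among
the positive roots, and so is simple. All summands of $\gamma$ then lie in
$\ZZ^2\alpha$, and those in $\Gamma_t$ are proportional to $\gamma$. There
are no decays. Only the factors $\sP_\rho(\alpha)$ contribute to the
coefficients at these summands, so $\Omega_\gamma(z_t)$ is the weight of
$\gamma$.

\vspace{6pt}
In a chart, $\gamma$ has finitely many summands, and each summand not
proportional to $\gamma$ lies in $\Gamma_t$ for at most one $t$. By
compactness, there are finitely many decays for $0<t<t_\infty$. Summing the
jumps \eqref{jumpeq}, we obtain
\begin{equation}\label{rec}
\Omega^-_\gamma(z)=\omega+\sum_{0<t<t_\infty}\ \sum_{\text{decays at }z_t}
\frac{\sN(\gamma_1,\ldots,\gamma_k)}{k!}\prod_{j=1}^k\Omega^-_{\gamma_j}(z_t)\, ,
\end{equation}
where $\omega$ is the weight of $\gamma$ in the third case and $0$ otherwise.

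\subsection{Termination}
For a general pair, define the integer
$$H(z,\gamma)=\sum_{\alpha\in\Phi}\sgn(x-\epsilon r,\alpha)\cdot(r,\alpha)\, ,\qquad0<\epsilon\ll1\, .$$

\begin{lemma}\label{height}
If $(\gamma_1,\ldots,\gamma_k)$ is a decay of $\gamma$ at $z_t$ with
$0<t<t_\infty$, then
$$0\leq H(z_t,\gamma_j)<H(z,\gamma)\qquad\text{for all $j$}\, .$$
\end{lemma}

\begin{proof}
Let $\gamma_j=(r^j,d^j)$ and $H_j=H(z_t,\gamma_j)$. If $r^j=0$, then $H_j=0$.
If $r^j\neq0$, then $x_t-\epsilon r^j$ is orthogonal to no root by
\eqref{vert}. Since $\Omega^-_{\gamma_j}(z_t)\neq0$, the vector $r^j$ is a sum
of positive roots for the associated positive system. Hence $H_j$, which is 4
times the height of $r^j$, is positive.

The term of $\alpha$ in $H(z_t,\cdot)$ is linear in the rank vector if
$(x_t,\alpha)\neq0$, and is $-|(\,\cdot\,,\alpha)|$ otherwise. Moreover,
each term of $H(z_t,\gamma)$ is a nonincreasing function of $t$. Therefore,
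\begin{equation}\label{Hineq}
\sum_jH_j\leq H(z_t,\gamma)\leq H(z,\gamma)\, .
\end{equation}
If $r=0$, then \eqref{Hineq} forces all $r^j=0$. The $\gamma_j$ then pair to
zero with each other, and $\sN=0$, a contradiction. So $r\neq0$.

If $x_t$ is orthogonal to no root, then all $r^j\neq0$, so all $H_j>0$. The
claim follows from \eqref{Hineq} and $k\geq2$. If $(x_t,\alpha)=0$ for a root
$\alpha$, then $(r,\alpha)\neq0$ by \eqref{vert}. The term of $\alpha$ is
$|(r,\alpha)|$ in $H(z,\gamma)$ and $-|(r,\alpha)|$ in $H(z_t,\gamma)$. Hence, the
second inequality of \eqref{Hineq} is strict.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\mbox{}

\vspace{6pt}
\noindent{\bf Step 1.} The pairs $(z_t,\gamma_j)$ in \eqref{rec} are general by
Lemma \ref{generic}(ii), so \eqref{rec} can be iterated. By Lemma
\ref{height}, the iteration stops after finitely many steps. A choice of the
term $\omega$ creates a leaf, and a choice of a decay creates an inner
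vertex. We obtain \eqref{goal} with the sum restricted to a finite set
$\mathcal W(z,\gamma)$ of webs. The factors $1/k!$ become $1/|\Aut T|$ when the
orderings of the outgoing edges are forgotten. In particular,
$\Omega^-_\gamma(z)>0$ if $\mathcal W(z,\gamma)$ is nonempty.

\vspace{6pt}
\noindent{\bf Step 2.} We show, by induction on the number of edges, that every
web $T$ of charge $\gamma$ at $z$ belongs to $\mathcal W(z,\gamma)$. A web
with a single edge corresponds to the term $\omega$. Otherwise, the first
inner vertex is a point $z_t$ with $0<t<t_\infty$, by condition (iv) of
Definition \ref{web}. The outgoing charges $\gamma_j$ lie in $\Gamma_t$. By
induction, the subwebs belong to $\mathcal W(z_t,\gamma_j)$, so
$\Omega^-_{\gamma_j}(z_t)>0$ by Step 1. Therefore, $(\gamma_1,\ldots,\gamma_k)$ is a
decay, and $T\in\mathcal W(z,\gamma)$. \qed

\subsection{Proof of Corollary \ref{support}}
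The matrix $M(z,\gamma)$ is bilinear in $z$ and $\gamma$, and
$M(z,w\alpha)=0$ when $\alpha(z)=0$. Summing over the edges of a web yields
\begin{equation}\label{stress}
M(z,\gamma)=\sum_et_e\,M(\gamma_e,\gamma_e)\, .
\end{equation}
The Gram matrices $M(\gamma_e,\gamma_e)$ are positive semidefinite. If $r$ and
$d$ are independent, the term of the first edge is definite, which proves (i).

If $ar+bd=0$ with $(a,b)\neq0$, then $(a,b)$ is in the kernel of
$M(z,\gamma)$. By \eqref{stress}, we have $ar_e+bd_e=0$ for all edges. The
charges $\gamma_e$ then pair to zero with each other, so the web has no inner
vertex. Part (ii) follows. \qed

\section{Theorem \ref{chains}: chains}\label{chainsec}

\subsection{Vanishing}
Let $\theta(V)=\la z,[V]\ra$. The Harder-Narasimhan filtration for the slope
$\theta(V)/\sum_i\rk V_i$ determines a canonical filtration of a chain $V$
with successive quotients $V_+$, $V_0$, $V_-$, where
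\begin{enumerate}
\item[$\bullet$] all nonzero quotients of $V_+$ have $\theta>0$,
\item[$\bullet$] $V_0$ is semistable,
\item[$\bullet$] all nonzero subchains of $V_-$ have $\theta<0$.
\end{enumerate}
The following vanishing is the genus 1 case of a standard argument, see
\cite{GHS}.

\begin{lemma}\label{ext2}
Suppose $\theta\geq0$ on all nonzero quotients of $V'$, and $\theta\leq0$ on all
nonzero subchains of $V''$. If one of the two inequalities is always strict,
then $\Ext^2(V'',V')=0$.
\end{lemma}

\begin{proof}
By \eqref{les} and Serre duality, an element of $\Ext^2(V'',V')^\vee$ is a
collection of maps $V'_i\to V''_{i-1}$ which commute with the maps of the
chains, where the chains are extended by zero at both ends. The images $I_i$
form a quotient $I'$ of $V'$ and, after shifting the index, a subchain $I''$ of
$V''$. We have
$$\theta(I'')-\theta(I')=\sum_{i=2}^n(y_i-y_{i-1})\rk I_i\geq0\, .$$
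The hypotheses then force $I_i=0$ for all $i$.
\end{proof}

\subsection{Proof of Theorem \ref{chains}}
Let $N>\max|y_i|$, and let $\mathcal C$ be the category of chains counted by
$\sA_N$. It is closed under extensions. We claim that $V\in\mathcal C$ implies
$V_+,V_0,V_-\in\mathcal C$.

Let $\mu$ be the least Harder-Narasimhan slope of the bundles of $V_+$. The
pieces of slope $\mu$ form a quotient chain $F$ with
$$0\leq\theta(F)=\sum_i(\mu-y_i)\rk F_i\, ,$$
so $\mu>-N$. The same holds for $V_0$. Dually, the slopes of $V_0$ and $V_-$
are less than $N$. The two remaining bounds hold since $V_+$ is a subchain and
$V_-$ is a quotient of $V$.

By Lemma \ref{ext2} and \eqref{hall}, the series $\sA_N$ is the product of the
generating series of the chains $V_+$, $V_0$, and $V_-$ in $\mathcal C$. The
factors are positive, neutral, and negative, and all semistable chains lie in
$\mathcal C$. The first statement follows from the uniqueness of
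\eqref{fact}.

Suppose all semistable chains of charge $\gamma$ are stable. Then, $\gamma$ is
not a sum of two or more nonzero charges in the support of $\Theta(z)$, since a
direct sum would be strictly semistable. By Lemma \ref{local}, the coefficient
of $X^\gamma$ in $\log\Theta(z')$ for $z'\in\gamma^\perp$ close to $z$ equals
the coefficient of $X^\gamma$ in $\Theta(z)$, which is
$$q^{\chi(\gamma,\gamma)/2}\,\frac{|M_\gamma(\FF_q)|}{q-1}\, .$$
The second statement now follows from Theorem \ref{main}. \qed

\section{Examples for $A_2$}\label{exsec}

\subsection{Three-pronged strings}
Write $\gamma=(g_0,g_1,g_2)$ with $g_a\in\ZZ^2$ and $g_0+g_1+g_2=0$, and assume
$\det(g_0,g_1)\neq0$. The condition $\la z,\gamma\ra=0$ says that the three
lines $z_a+\RR g_a$ meet in a point $p$. Define $\lambda_a$ by
$$z_a=p+\lambda_ag_a\, .$$
The flow subtracts $t$ from each $\lambda_a$.

Let $e_a-e_b$ be the roots. A web with two leaves has leaf charges
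$g_a(e_a-e_c)$ and $g_b(e_b-e_c)$, where $\{a,b,c\}=\{0,1,2\}$. The inner
vertex must occur at $t=\lambda_c$, and the web exists if and only if
$$0<\lambda_c<\min(\lambda_a,\lambda_b)\, .$$
So there is exactly one web with two leaves if all $\lambda_a$ are positive, and
none otherwise.

The right side of Theorem \ref{main} is a universal function of $q^{1/2}$ and
the Frobenius eigenvalues of $E$. Specialize $q^{1/2}$ to $1$ and the
eigenvalues to $e^{\pm\sqrt{-1}\,\phi}$. Then,
$$\omega_k=\frac{2-2\cos k\phi}{k^2}=\phi^2+O(\phi^4)\, ,$$
and, when all $\lambda_a$ are positive,
$$\Omega_\gamma(z)=|\det(g_0,g_1)|\,\phi^4+O(\phi^6)\, .$$
Up to sign, the leading coefficient is the index of the three-pronged string
found in \cite{DNN,Sen1,SY}. No primitivity assumption on the $g_a$ is needed.

\subsection{Chains of line bundles}
Let $\alpha_i=e_i-e_{i-1}$ and $\gamma=(1,d_1)\alpha_1+(1,d_2)\alpha_2$ with
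$c=d_2-d_1>0$. For $y_1+y_2=d_1+d_2$ and $y_1<d_1$, the moduli space of stable
chains is $E\times\Sym^cE$. We have
$$\lambda_0=\lambda_2=1\, ,\qquad\lambda_1=\frac{d_1-y_1}{c}\, .$$
Perturb $z$ so that $\lambda_0<\lambda_2$.

If $\lambda_1<1$, the web with leaf charges $(1,d_1)\alpha_1$ and
$(1,d_2)\alpha_2$ contributes
$$[c]\,\omega_1^2=q^{-(c+1)/2}\,|E(\FF_q)|^2\,\frac{q^c-1}{q-1}\, .$$
If $\lambda_1>1$, there is a web for each partition $(k_j)$ of $c$, with a
single inner vertex at $t=\lambda_0$ and leaf charges
$(1,d_2)(\alpha_1+\alpha_2)$ and $(0,-k_j)\alpha_1$. The vertex has
$\sN=\prod_j[k_j]$. The total contribution is
$$\omega_1\cdot\mathrm{Coeff}_{T^c}\exp\left(\sum_{k\geq1}[k]\,\omega_kT^k\right)
=q^{-(c+1)/2}\,|E(\FF_q)|\cdot|\Sym^cE(\FF_q)|\, .$$
Since $\Sym^cE$ is a $\mathbb P^{c-1}$-bundle over $E$, both expressions equal
the value required by Theorem \ref{chains}. By positivity, there are no other
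webs in either case.

\end{document}
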